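\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\T}{\mathscr{T}}
\numberwithin{equation}{section}

\title{Exceptional loci and Chow motives of $K$-equivalent varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang conjectured that $K$-equivalent smooth projective varieties have
isomorphic Chow motives. We prove this with rational coefficients in
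dimension at most seven, provided that the exceptional locus in one of
the two varieties is smooth. More generally, we treat dimension at most
$2c+3$, where $c$ is the codimension of the exceptional locus, under a
condition on zero-cycles on its largest components. The condition also
holds for flops which contract these components with rationally
connected general fibres. The motive of the exceptional locus is not
assumed to be finite-dimensional. The conjecture in general remains open.
\end{abstract}

\section{Introduction}
Birational Calabi--Yau manifolds have equal Betti numbers by a theorem of
Batyrev \cite{Ba}. Kontsevich's motivic integration gives the equality of
Hodge numbers for all $K$-equivalent varieties (see \cite{DL}). Wang
\cite[Section 3]{Wa} conjectured that these equalities come from an
isomorphism of Chow motives, given by the graph of the birational map plus
some degenerate correspondences. This was proved by Lee, Lin and Wang for
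ordinary flops \cite{LLW}, by Fu and Wang for stratified Mukai flops
\cite{FW}, and by Rie\ss\ for birational hyperk\"ahler manifolds
\cite{Ri}. Rampazzo and Zhang \cite{RZ} recently proved it, with rational
coefficients, for all simple $K$-equivalences, that is, those resolved by
a single smooth blow-up on each side. These proofs use either a
description of the birational map or a deformation of it to an
isomorphism.

In this paper we prove cases of the conjecture in which neither is
assumed. Let $\varphi:X\dashrightarrow Y$ be a $K$-equivalence of
$n$-folds whose exceptional locus $F\subset X$ has codimension $c$. We
show that $X$ and $Y$ have isomorphic rational Chow motives if $F$ is
smooth and $n\leq 2c+3$. As $c\geq 2$, this applies whenever $n\leq 7$.
There is no hypothesis on the normal bundle of $F$, on the exceptional
locus in $Y$, on the number of blow-ups needed to resolve $\varphi$, or on
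the existence of a contraction of $F$. Smoothness of $F$ may be replaced
by a weaker condition which we call tameness. We do not prove the full
conjecture: we have not been able to remove tameness or the bound on $n$.

Motivic integration gives an identity in a completed Grothendieck group,
from which we get an isomorphism of numerical motives. It would lift to
Chow motives if these were finite-dimensional in the sense of Kimura
\cite{Ki}. But already for sixfolds the failure of the graph to be an
isomorphism involves cycles of codimension two on $F\times F$, and for
these, as for the motives of surfaces, no nilpotence theorem is available.
We use instead the fact that the largest components of the two
exceptional loci are stably birational in pairs. This allows us to cancel
their contributions directly. What is left is given by divisors, where
Kimura's theorem applies.

Section 2 contains the facts on motives that we need, and Section 3 treats
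numerical motives by motivic integration. In Section 4 we compare the two
exceptional loci and give criteria for tameness. The main result,
Theorem \ref{main}, is proved in Section 5.

\section{Chow motives}
\subsection{Three ideals}
We work over $\C$, and all Chow groups have rational coefficients. We use
covariant Chow motives, so that for connected smooth projective $V,W$
$$\mathrm{Hom}(M(V)(i),M(W)(j))=CH_{\dim V+i-j}(V\times W).$$
We recall two results. The category of numerical motives is abelian and
semisimple, with finite-dimensional spaces of morphisms \cite{Ja}.
Finite-dimensional motives include the motives of curves and abelian
varieties, they are closed under sums, summands, tensor products and Tate
twists, and their numerically trivial endomorphisms are nilpotent
\cite{Ki}.

An element of a $\Q$-algebra is \emph{algebraic} if it is a root of a
nonzero rational polynomial, and an algebra is algebraic if all its
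elements are. By the two results above, the endomorphism algebra of a
finite-dimensional motive is algebraic. If $u$ is algebraic, then
$u-\lambda$ is invertible for all but finitely many $\lambda\in\Q$.

\begin{definition}
Let $\I_m$ be the ideal of morphisms which factor through a finite sum of
motives $M(V)(i)$ with $\dim V+i\leq m$. Let $\J^a$ be the ideal of
morphisms which factor through a finite sum of motives $M(V)(i)$ with
$i\geq a$. Let $\K$ be the ideal of morphisms which factor through a
finite-dimensional motive.
\end{definition}

The dual of $M(V)(i)$ is $M(V)(-\dim V-i)$. Hence a morphism $u$ between
the motives of two $n$-folds lies in $\I_m$ if and only if its transpose
$u^t$ lies in $\J^{n-m}$.

\begin{lemma}\label{divisors}
If $u\in\I_{a+1}$ and $v\in\J^a$ are composable, then $uv\in\K$.
\end{lemma}

\begin{proof}
It suffices to show that every morphism $M(V)(i)\to M(W)(j)$ with
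$i\geq a$ and $\dim W+j\leq a+1$ lies in $\K$. Such a morphism is a cycle
on $V\times W$ of codimension $\dim W+j-i\leq 1$. An exterior product of
cycles factors through a Tate motive, which settles codimension zero.
Modulo exterior products, a divisor class is a multiple of the pull-back
of the Poincar\'e class under a morphism $V\to \mathrm{Pic}^0(W)$. This
correspondence factors through $M(\mathrm{Pic}^0(W))(i)$.
\end{proof}

The next lemma is a standard form of the decomposition of the diagonal
(see \cite{BS,KS}).

\begin{lemma}\label{generic}
Let $V,W$ be connected smooth projective varieties.
\begin{enumerate}
\item If the restriction of $u:M(V)(i)\to M(W)(j)$ to $V_{\C(W)}$ is
zero, then $u\in\I_{\dim W+j-1}$.
\item Let $p:W\to V$ be surjective, with rationally connected general
fibre of dimension $r$. Let $\xi$ be an ample class on $W$, and let
$\delta$ be the degree of $\xi^r$ on a general fibre. Then
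$p^*:M(V)\to M(W)(-r)$ is invertible modulo $\I_{\dim V-1}$, with inverse
$\pi=\delta^{-1}(\mathrm{id},p)_*\xi^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the localization sequence shows that $u$ is supported on
$V\times D$ for a proper closed subset $D\subset W$. Let $\widetilde D$ be
the disjoint union of resolutions of the components of $D$. Since the
coefficients are rational, $u$ lifts to $V\times\widetilde D$, and so it
factors through $M(\widetilde D)(j)$.

In (2), the projection formula gives $\pi p^*=1$. The restrictions of
$p^*\pi$ and of the diagonal to $W_{\C(W)}$ are zero-cycles of degree one
on the generic fibre of $p$, extended to $\C(W)$. The degree map
identifies the rational Chow group of zero-cycles of this fibre with
$\Q$. So (1) applies to $1-p^*\pi$.
\end{proof}

\subsection{Cancellation}
Let $u$ be an algebraic endomorphism of an object $M$ in a $\Q$-linear
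pseudo-abelian category. There is a Fitting decomposition
$M=M_0\oplus M_1$, with $u$ nilpotent on $M_0$ and invertible on $M_1$.
The projectors are polynomials in $u$. For two algebraic endomorphisms the
same polynomials may be used, so a morphism intertwining them respects
the decompositions.

\begin{lemma}\label{fitting}
The following hold in any $\Q$-linear pseudo-abelian category.
\begin{enumerate}
\item Let $\alpha:M\to N$ and $\beta:N\to M$, and suppose that
$\beta\alpha$ is algebraic. Then $\alpha\beta$ is algebraic, and $\alpha$
induces an isomorphism $M_1\to N_1$ for the Fitting decompositions of
$\beta\alpha$ and $\alpha\beta$.
\item If $M\oplus C\cong N\oplus C$ and $\mathrm{End}(C)$ is algebraic,
then $M\cong N$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $q(\beta\alpha)=0$, then
$\alpha\beta\,q(\alpha\beta)=\alpha\,q(\beta\alpha)\beta=0$. The morphisms
$\alpha,\beta$ intertwine the two composites, and these are invertible on
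$M_1$ and $N_1$. This proves (1).

Part (2) is a case of cancellation for rings of stable range one (see
\cite{Ev}), and we give a direct proof. Write the isomorphism and its
inverse as
$$S=\begin{pmatrix}a&b\\ e&u\end{pmatrix},\qquad
S^{-1}=\begin{pmatrix}a'&b'\\ e'&u'\end{pmatrix}.$$
Choose $\lambda\in\Q^*$ such that $\lambda-u$ and $\lambda^{-1}-u'$ are
invertible. Put $x=(\lambda-u)^{-1}e$, $x'=(\lambda^{-1}-u')^{-1}e'$,
$\phi=a+bx$ and $\phi'=a'+b'x'$. Then
$S\binom{1}{x}=\binom{\phi}{\lambda x}$. Applying $S^{-1}$, we get
$$a'\phi+\lambda b'x=1,\qquad e'\phi+\lambda u'x=x.$$
The second equation says that $\lambda x=x'\phi$, and then the first
says that $\phi'\phi=1$. By symmetry $\phi\phi'=1$.
\end{proof}

\begin{proposition}\label{lifting}
If two Chow motives $M,N$ are isomorphic modulo $\K$ and have isomorphic
numerical motives, then $M\cong N$.
\end{proposition}

\begin{proof}
Let $\alpha:M\to N$ and $\beta:N\to M$ be inverse to each other modulo
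$\K$. The endomorphism $1-\beta\alpha$ factors through a
finite-dimensional motive, so it is algebraic by Lemma \ref{fitting}(1).
Hence $\beta\alpha$ is algebraic and $M_1\cong N_1$. On $M_0$, the
endomorphism $\beta\alpha$ is nilpotent and congruent to $1$ modulo $\K$.
So the identity of $M_0$ lies in $\K$, which means that $M_0$ is
finite-dimensional. The same is true of $N_0$.

By semisimplicity, $M_0$ and $N_0$ have isomorphic numerical motives. Lift
an isomorphism and its inverse to morphisms of Chow motives. Both
composites are unipotent by Kimura's theorem, so $M_0\cong N_0$.
\end{proof}

\section{Motivic integration}
A birational map $\varphi:X\dashrightarrow Y$ of connected smooth
projective $n$-folds is a \emph{$K$-equivalence} if $f^*K_X\sim g^*K_Y$
for one, hence any, common resolution $f:Z\to X$, $g:Z\to Y$. The
effective exceptional divisors $K_{Z/X}$ and $K_{Z/Y}$ are then linearly
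equivalent, and therefore equal.

Let $\mathcal{N}=K_0(Var)[\LL^{-1}]$, and let $\mathcal{N}^k$ be the
subgroup generated by the classes $[V]\LL^i$ with $\dim V+i\leq -k$. By
resolution of singularities it is enough to take $V$ smooth and
projective. Kontsevich's theorem, a consequence of the change of variables
formula \cite{DL}, says that $[X]-[Y]\in\mathcal{N}^k$ for every $k$. We
apply to this relation an invariant which is additive but not
multiplicative, as was done for other invariants of algebraic cycles by
Arapura and Kang \cite{AK} and by Teh \cite{Te}.

\begin{proposition}\label{numerical}
$K$-equivalent smooth projective varieties have isomorphic numerical
motives.
\end{proposition}

\begin{proof}
By \cite{GS} or \cite{Bi}, there is a ring homomorphism from
$\mathcal{N}$ to the Grothendieck ring of Chow motives which sends
$[V]\LL^i$ to the class of $M(V)(i)$ for $V$ smooth and projective. Let
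$N$ be a simple summand of the numerical motive of $X$ or of $Y$. Taking
the multiplicity of $N$ gives a group homomorphism
$m_N:\mathcal{N}\to\Z$. If $\dim V+i<0$, then
$$\mathrm{Hom}(M(X),M(V)(i))=CH_{n-i}(X\times V)=0,$$
and likewise for $Y$. Thus $m_N$ vanishes on $\mathcal{N}^1$, and
$m_N(X)=m_N(Y)$.
\end{proof}

\section{Exceptional loci}
\subsection{The largest components}
From now on $\varphi:X\dashrightarrow Y$ is a $K$-equivalence which is not
an isomorphism. Let $U\subset X$ be the largest open set on which
$\varphi$ is an open immersion. The \emph{exceptional loci} are
$F=X\setminus U$ and $F'=Y\setminus\varphi(U)$, with their reduced
structures. Let $G\subset X\times Y$ be the closure of the graph, and take
for $Z$ a resolution of $G$ which is an isomorphism over $U$. The support
$E$ of $K_{Z/X}=K_{Z/Y}$ is the exceptional set of both $f$ and $g$. By
Zariski's main theorem,
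$$f^{-1}(F)=E=g^{-1}(F'),$$
and $F,F'$ have codimension at least two.

For simple $K$-equivalences the following observation is due to Li
\cite[Lemma 2.1]{Li}; compare also \cite{FW}.

\begin{proposition}\label{components}
The loci $F$ and $F'$ have the same codimension $c$. Their components of
codimension $c$ can be numbered $F_1,\dots,F_l$ and $F'_1,\dots,F'_l$ in
such a way that blowing up the generic points of $F_j$ and of $F'_j$
defines the same divisorial valuation.
\end{proposition}

\begin{proof}
Let $c$ be the smaller of the two codimensions, and suppose that $F_j$ is
a component of $F$ of codimension $c$. The valuation $v$ obtained by
blowing up its generic point has discrepancy $c-1$ over $X$, hence also
over $Y$. Its centre on $Y$ lies in $F'$, and so has codimension
$c'\geq c$. Shrink $Y$ around the generic point of this centre, and let
$Y_1$ be the blow-up of the centre, with exceptional divisor $D$. The
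discrepancies satisfy
$$c-1=a(v,Y)=a(v,Y_1)+(c'-1)v(D).$$
Here $v(D)\geq1$. Since $Y_1$ is smooth, $a(v,Y_1)\geq0$, with equality
only if $v$ is given by a divisor on $Y_1$. It follows that $c'=c$ and
$v=\mathrm{ord}_D$. Thus the centre is a component $F'_j$ of $F'$ with
the required property. Exchanging $X$ and $Y$ gives the inverse
construction.
\end{proof}

Put $d=n-c$. Choose projective resolutions $P_j\to F_j$ and
$P'_j\to F'_j$, and set
$$P=\coprod_jP_j,\qquad P'=\coprod_jP'_j,\qquad B=M(P),\qquad B'=M(P').$$
Let $i:B\to M(X)$ and $i':B'\to M(Y)$ be the induced morphisms, and let
$\Gamma=[G]:M(X)\to M(Y)$.

We will compose correspondences with supports. If $V_1,V_2,V_3$ are smooth
projective and $A\subset V_1\times V_2$, $A'\subset V_2\times V_3$ are
closed, the refined intersection product defines a composition
$$CH_*(A')\otimes CH_*(A)\to CH_*(A'\circ A),$$
where $A'\circ A$ is the composite of the two relations. It is associative
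and compatible with enlarging the supports (see \cite[8.1, 16.1]{Fu}).

\begin{definition}
Let $\sim$ be the equivalence relation on the closed points of
$X\amalg Y$ generated by $x\sim y$ for $(x,y)\in G$. Let $V,W$ be smooth
projective varieties with morphisms to $X\amalg Y$. A cycle on $V\times W$
is admissible if, for each closed point $(v,w)$ of its support, the images
of $v$ and $w$ are equivalent. A correspondence is admissible if it is
represented by such a cycle.
\end{definition}

Sums, transposes and composites of admissible correspondences are
admissible, and so are $i,i',\Gamma$. Consider the additive category
generated by $M(X),M(Y),B,B'$, whose morphisms are the classes modulo
$\I_{d-1}$ of admissible correspondences. We denote its pseudo-abelian
envelope by $\T$.

\begin{proposition}\label{theta}
The objects $B$ and $B'$ are isomorphic in $\T$.
\end{proposition}

\begin{proof}
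Fix $j$. The residue field of the valuation in Proposition
\ref{components} is purely transcendental of degree $c-1$ over both
$\C(P_j)$ and $\C(P'_j)$. Choose a smooth projective model $W$ of this
field with morphisms $p:W\to P_j$ and $p':W\to P'_j$. The image of $W$ in
$X\times Y$ is the centre of the valuation on $G$. By Lemma
\ref{generic}(2), both morphisms
$$M(P_j)\xrightarrow{\ p^*\ }M(W)(1-c)\xleftarrow{\ p'^*\ }M(P'_j)$$
are invertible modulo $\I_{d-1}$. The resulting isomorphism
$M(P_j)\to M(P'_j)$ and its inverse are multiples of $(p,p')_*\xi^{c-1}$
and of its transpose. They are therefore admissible.
\end{proof}

\begin{proposition}\label{relations}
There are admissible correspondences $h:M(X)\to B$, $h':M(Y)\to B'$,
$\gamma:B\to B'$ and $\gamma':B'\to B$ such that, in $\T$,
$$\Gamma^t\Gamma=1+ih,\qquad \gamma'\gamma=1+hi,\qquad
\Gamma\Gamma^t=1+i'h',\qquad \gamma\gamma'=1+h'i'.$$
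\end{proposition}

\begin{proof}
Let $P_0$ be the disjoint union of resolutions of the components of $F$ of
dimension less than $d$, and let $i_0$ be the graph of $P_0\to F$. Define
$P'_0$ and $i'_0$ in the same way. We regard $i$ as a cycle on
$P\times F$, and $i'$ as a cycle on $P'\times F'$. The morphism
$P\amalg P_0\to F$ is proper and surjective. Hence any admissible cycle on
$V\times F$ can be written as $iu+i_0u_0$ with $u,u_0$ admissible, and
similarly for $F'$.

The set $G^t\circ G$ is the union of the diagonal $\Delta$ and a closed
subset $R$ of $F\times F$. Over $U$ the composite $\Gamma^t\Gamma$ is the
diagonal. By the localization sequence,
$$\Gamma^t\Gamma=\Delta+N\quad\mbox{in }CH_n(G^t\circ G)$$
for a cycle $N$ supported on $R$. The composites $\Gamma i$ and
$\Gamma^ti'$ are represented by admissible cycles on $P\times F'$ and
$P'\times F$. So we can write
\begin{align*}
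N&=ih+i_0h_0 &&\mbox{in }CH_n(X\times F),\\
\Gamma i&=i'\gamma+i'_0\gamma_0 &&\mbox{in }CH_d(P\times F'),\\
\Gamma^t i'&=i\gamma'+i_0\gamma'_0 &&\mbox{in }CH_d(P'\times F).
\end{align*}
Since $i_0\in\I_{d-1}$, the first line gives the first relation.

Now compute $(\Gamma^t\Gamma)i=\Gamma^t(\Gamma i)$ with supports in
$P\times F$. We obtain
$$i+ihi+i_0h_0i=i\gamma'\gamma+i_0\gamma'_0\gamma+(\Gamma^ti'_0)\gamma_0
\quad\mbox{in }CH_d(P\times F).$$
The class $\Gamma^ti'_0$ is represented by cycles of dimension less than
$d$ on $P'_0\times F$. Their supports project into a closed subset of $F$
of dimension less than $d$. So the last term vanishes over the generic
point of each $F_j$, as do the terms involving $i_0$. Over these generic
points $P\to F$ is an isomorphism. Hence $1+hi-\gamma'\gamma$ restricts to
zero on $P_{\C(P_j)}$ for every $j$, and Lemma \ref{generic}(1) gives the
second relation.

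The other two relations follow on exchanging $X$ and $Y$, keeping the same
$\gamma$ and $\gamma'$.
\end{proof}

\subsection{Tame $K$-equivalences}
\begin{definition}
We say that $\varphi$ is tame if the algebra $\mathrm{End}_{\T}(B)$ is
algebraic.
\end{definition}

By Lemma \ref{generic}(1), an element of this algebra is determined by
zero-cycles on $P$ over the fields $\C(P_j)$. This makes the condition
easy to check in several cases.

\begin{proposition}\label{tame}
Suppose that every $d$-dimensional connected component $C$ of $F$
satisfies one of the following conditions. Then $\varphi$ is tame.
\begin{enumerate}
\item $C$ is smooth, or more generally is normal with log terminal
singularities.
\item There is a morphism from $C$ to a variety $S$, constant on
equivalence classes, with the following property: for each $F_j\subset C$
with image $S_j\subset S$, the components of the general fibre of
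$P_j\to S_j$ are rationally connected.
\item Each $F_j\subset C$ is birational to a smooth projective variety
fibred, with rationally connected general fibre, over a smooth projective
variety $Q_j$ with finite-dimensional motive.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the fact that the fibres of a projective birational morphism onto a
log terminal variety are rationally chain connected \cite{HM}. In
particular, for $y\in F'$ the subset $f(g^{-1}(y))$ of $F$ is rationally
chain connected. So two equivalent points of $F$ are joined by a chain of
rational curves in $F$. It follows that $\mathrm{End}_{\T}(B)$ is a
product of algebras $A_C$, one for each $C$. By Lemma \ref{generic}(1),
$A_C$ is spanned by the admissible subvarieties $u\subset P_k\times P_j$
of dimension $d$ which dominate $P_j$, where $F_k,F_j\subset C$.

In case (1), $C=F_j$ for a single $j$. Two points in one fibre of
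$P_j\to F_j$ have the same class in $CH_0(P_j)$. Every rational curve in
$F_j$ is dominated by a curve in $P_j$, so with rational coefficients any
two points lying over it also have the same class. Hence equivalent points
of $P_j$ have the same class in $CH_0(P_j)$. If $u$ has degree $m$ over
the second factor, then $u-m\Delta$ restricts to zero on $P_j\times\{w\}$
for a general closed point $w$. By the principle of Bloch and Srinivas
(\cite{BS}, see also \cite[Theorem 10.19]{Vo}), it restricts to zero over
the generic point. So $A_C$ is spanned by the identity.

In case (2), $u$ lies in $P_k\times_SP_j$ and dominates $P_j$, so
$S_j\subset S_k$. Thus $A_C$ is triangular with respect to the dimensions
of the $S_j$, and the entries with $S_j\neq S_k$ form a nilpotent ideal.
Suppose that $S_j=S_k$, with generic point $\eta$. The restriction of $u$
to $(P_k)_{\C(P_j)}$ comes from a zero-cycle on
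$(P_k)_\eta\times_\eta\mathrm{Spec}\,\C(P_j)$. The geometric components of
this scheme are smooth, projective and rationally connected, so its
rational Chow group of zero-cycles has finite dimension. Hence $A_C$ is
finite-dimensional modulo a nilpotent ideal, and so it is algebraic.

In case (3), apply Lemma \ref{generic}(2) to a smooth projective model
dominating both $P_j$ and $Q_j$. It shows that $M(P_j)$ is isomorphic to
$M(Q_j)(d-\dim Q_j)$ modulo $\I_{d-1}$. So $A_C$ is a subalgebra of a
quotient of the endomorphism algebra of a finite-dimensional motive.
\end{proof}

\section{Isomorphism of Chow motives}
We first prove a result which holds in every dimension.

\begin{proposition}\label{top}
Suppose that $\varphi$ is tame. Then $\Gamma^t\Gamma$ and
$\Gamma\Gamma^t$ are algebraic in $\T$. The summands $M(X)_0$ and $M(Y)_0$
of their Fitting decompositions are isomorphic in $\T$, and
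$\mathrm{End}_{\T}(M(X)_0)$ is algebraic. In particular $M(X)\cong M(Y)$
in $\T$.
\end{proposition}

\begin{proof}
We work in $\T$. By tameness $hi$ and $\gamma'\gamma$ are algebraic. By
Lemma \ref{fitting}(1) and Proposition \ref{relations}, so are
$\Gamma^t\Gamma$, $\Gamma\Gamma^t$ and $\gamma\gamma'$. Let
$B=B_0\oplus B_1$ and $B'=B'_0\oplus B'_1$ be the Fitting decompositions
of $\gamma'\gamma$ and $\gamma\gamma'$. Then $B_1\cong B'_1$, and
Proposition \ref{theta} gives
$$B_0\oplus B_1\cong B'_0\oplus B_1.$$
Every summand of $B$ has an algebraic endomorphism algebra. So
$B_0\cong B'_0$ by Lemma \ref{fitting}(2).

The morphisms $i$ and $h$ intertwine $\gamma'\gamma=1+hi$ and
$\Gamma^t\Gamma=1+ih$. Hence they induce morphisms between $B_0$ and
$M(X)_0$. On these summands $1+hi$ and $1+ih$ are nilpotent, so $hi$ and
$ih$ are invertible. Therefore $M(X)_0\cong B_0$, and in the same way
$M(Y)_0\cong B'_0$. Finally, $\Gamma$ induces an isomorphism
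$M(X)_1\cong M(Y)_1$.
\end{proof}

\begin{corollary}
If $\varphi$ is tame, then for all $k\leq c$ there are isomorphisms
$CH^k(X)\cong CH^k(Y)$ and $CH_k(X)\cong CH_k(Y)$ induced by
correspondences.
\end{corollary}

\begin{proof}
Morphisms in $\I_{d-1}$ act as zero on cycles of dimension at least $d$,
and morphisms in $\J^{c+1}$ act as zero on cycles of dimension at most
$c$. Use the isomorphism of Proposition \ref{top} and its transpose.
\end{proof}

\begin{theorem}\label{main}
Let $\varphi:X\dashrightarrow Y$ be a tame $K$-equivalence of smooth
projective $n$-folds whose exceptional loci have codimension $c$. If
$n\leq 2c+3$, then there is an isomorphism of rational Chow motives
$$M(X)\cong M(Y)$$
given by $\Gamma$ plus a cycle supported on $F\times F'$.
\end{theorem}

\begin{proof}
The hypothesis on $n$ says that $d-1\leq c+2$. By Lemma \ref{divisors},
\begin{equation}\label{product}
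\I_{d-1}\circ\J^{c+1}\subset\K.
\end{equation}

We first lift the Fitting decompositions. Put $s=\Gamma^t\Gamma$. By
Proposition \ref{top} there is a nonzero polynomial $q$ with
$q(s)\in\I_{d-1}$. Since $s^t=s$, we also have $q(s)\in\J^{c+1}$, and so
$q(s)^2\in\K$. An endomorphism in $\K$ is algebraic by Lemma
\ref{fitting}(1). Hence $s$ and $\Gamma\Gamma^t$ are algebraic as
endomorphisms of Chow motives. We obtain decompositions of Chow motives
$$M(X)=M\oplus M(X)_1,\qquad M(Y)=M'\oplus M(Y)_1,$$
where $M,M'$ are the nilpotent parts and $\Gamma$ induces an isomorphism
$M(X)_1\to M(Y)_1$. The projectors $e,e'$ onto $M,M'$ are polynomials in
$s$ and $\Gamma\Gamma^t$. So they are admissible and symmetric, and in
$\T$ they define $M(X)_0$ and $M(Y)_0$.

Next we construct a morphism $M\to M'$ which is invertible modulo both
$\I_{d-1}$ and $\J^{c+1}$. By Proposition \ref{top} there are admissible
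morphisms $\alpha:M\to M'$ and $\beta:M'\to M$ which are inverse to each
other modulo $\I_{d-1}$. For $\lambda\in\Q$ put
$$\Phi=\alpha+\lambda\beta^t:M\to M'.$$
Modulo $\I_{d-1}$ we have
$$\beta\Phi\equiv 1+\lambda\beta\beta^t,\qquad
\Phi^t\alpha\equiv\alpha^t\alpha+\lambda.$$
The endomorphisms $\beta\beta^t$ and $\alpha^t\alpha$ of $M$ are
admissible, so they are algebraic modulo $\I_{d-1}$ by Proposition
\ref{top}. Choose $\lambda$ such that both right-hand sides are
invertible. Then $\Phi$ and $\Phi^t$ are invertible modulo $\I_{d-1}$.
Transposing the second statement, we see that $\Phi$ is also invertible
modulo $\J^{c+1}$.

Let $\Psi_1$ and $\Psi_2$ be inverses of $\Phi$ modulo $\I_{d-1}$ and
$\J^{c+1}$ respectively, and put $\Psi=\Psi_1+\Psi_2-\Psi_1\Phi\Psi_2$.
Then
$$1-\Psi\Phi=(1-\Psi_1\Phi)(1-\Psi_2\Phi),\qquad
1-\Phi\Psi=(1-\Phi\Psi_1)(1-\Phi\Psi_2).$$
Both lie in $\K$ by (\ref{product}), so $M$ and $M'$ are isomorphic modulo
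$\K$. Their numerical motives are isomorphic, by Proposition
\ref{numerical} and semisimplicity. Proposition \ref{lifting} now gives an
isomorphism $\Theta:M\to M'$. Therefore
$$\Gamma(1-e)+e'\Theta e:M(X)\to M(Y)$$
is an isomorphism.

It remains to check the supports. Since $s-1$ is invertible on $M$, the
projector $e$ is a polynomial in $s-1$ without constant term. As $s-1$ is
supported on $F\times F$, so is $e$. Similarly $e'$ is supported on
$F'\times F'$. Hence $e'\Theta e-\Gamma e$ is supported on $F\times F'$.
\end{proof}

Since $c\geq2$, we get the following results from Proposition \ref{tame}.

\begin{corollary}
Let $X$ and $Y$ be $K$-equivalent smooth projective varieties of dimension
at most seven. If the exceptional locus in $X$ is smooth, or is normal
with log terminal singularities, then $M(X)\cong M(Y)$.
\end{corollary}

\begin{corollary}
Let $X\to S\leftarrow Y$ be a flop of smooth projective $n$-folds with
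$n\leq 2c+3$, for example with $n\leq7$. Suppose that, for a resolution of
each component of $F$ of codimension $c$, the general fibre over its image
in $S$ has rationally connected components. Then $M(X)\cong M(Y)$.
\end{corollary}

\begin{proof}
Equivalent points have the same image in $S$, so Proposition
\ref{tame}(2) applies.
\end{proof}

\begin{remark}
Kimura's conjecture that all Chow motives are finite-dimensional would
imply that every $K$-equivalence is tame, by Proposition \ref{tame}(3). We
cannot prove tameness in general. When components of $F$ meet, chains of
rational curves may induce correspondences between their maximal
rationally connected quotients, and we do not know that these are
algebraic. This is what keeps our argument from covering all
$K$-equivalences in dimensions six and seven. The bound on $n$ is used
only in (\ref{product}).
\end{remark}

\end{document}
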